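\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Caffarelli's alternative with time measurable coefficients]
{On Caffarelli's alternative for parabolic obstacle problems with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli's alternative between regular and singular free boundary points fails for the parabolic obstacle problem with coefficients that are merely measurable in time, even when they are independent of the space variables. In every dimension $n\ge2$, we construct a free boundary point at which the contact set has positive lower density and yet disappears. No blow-up there is a polynomial, one-dimensional, or homogeneous. We also prove that the classification of blow-ups survives when $n=1$ and, more generally, when the anisotropic part of the coefficients satisfies a Dini condition at the point.
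\end{abstract}
\maketitle

\section{Introduction}
The interior Schauder and $L^p$ estimates for linear parabolic equations require no regularity of the coefficients in time \cite{Br,Kr}. This paper asks whether the same is true of the basic theorem on the obstacle problem, namely Caffarelli's alternative \cite{C77,CPS}. The answer is negative in all dimensions $n\ge2$.

We consider the operator
\[
Pu=\partial_tu-\sum_{i,j=1}^n a^{ij}(t)D_{ij}u
\]
and the obstacle problem
\begin{equation}\label{obs}
u\ge0,\qquad Pu=-f(t)1_{\{u>0\}}.
\end{equation}
The symmetric matrix $A=(a^{ij})$ and the function $f$ are measurable in $t$, and for some $\lambda\in(0,1]$ they satisfy
\begin{equation}\label{ell}
\lambda I\le A(t)\le\lambda^{-1}I,\qquad \lambda\le f(t)\le\lambda^{-1}.
\end{equation}
Solutions are understood to belong to $W^{1,2}_{p,\rm loc}$ for every $p<\infty$. Problem \eqref{obs} is what remains when coefficients that are regular in $x$ and measurable in $t$ are frozen in $x$, so any theory for such coefficients has to cover it.

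The \emph{contact set} is $\Lambda=\{u=0\}$ and the \emph{free boundary} is $\partial\{u>0\}$. Suppose that the origin is a free boundary point. A \emph{blow-up} at the origin is a locally uniform limit in $(-\infty,0]\times\bR^n$ of the functions
\[
u_r(t,x)=r^{-2}u(r^2t,rx)
\]
along a sequence $r\to0$. Densities of $\Lambda$ are measured in the cylinders $C_r^-=(-r^2,0]\times B_r$.

When $A=I$ and $f=1$, the alternative reads as follows \cite{C77,CPS}. Either $\Lambda$ has density zero and the blow-ups are polynomials, or the blow-up is a half-space solution $\frac12(x\cdot\nu)_+^2$ and the free boundary is a smooth graph near the origin. For time dependent data, the two types of blow-up have to be enlarged to
\begin{enumerate}[(I)]
\item $U(t,x)=q(x)+g(t)$, where $q$ is a quadratic form;
\item $U(t,x)=V(t,x\cdot\nu)$, where $\abs\nu=1$ and $V(t,\cdot)$ is nondecreasing.
\end{enumerate}
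Our main result shows that even this weak form of the alternative is false. We write $x'=(x_1,x_2)$.

\begin{theorem}\label{thm1}
Let $n\ge2$ and $f\equiv1$. There are constants $T,c>0$, a function $A(t)$ taking finitely many values, all positive definite, and a solution $u$ of \eqref{obs} in $(-T,T)\times\bR^n$ with the following properties. The function $u$ is convex in $x$, the derivatives $\partial_tu$ and $D^2u$ are locally bounded, the origin is a free boundary point, and
\begin{enumerate}[(a)]
\item for $0<r<\sqrt T$, the set $\Lambda\cap C_r^-$ contains a parabolic cylinder of radius $cr$;
\item $\Lambda\subset\{t\le0,\ \abs{x'}^2\le-t\}$, and $u(0,x)\ge c\abs{x'}^2$ for $\abs{x'}\le1$;
\item for $0<r<\sqrt T$, there is $t\in(-r^2,-cr^2)$ such that $u(t,\cdot)\ge cr^2$ in $\bR^n$.
\end{enumerate}
No blow-up at the origin is of type \textup{(I)}, of type \textup{(II)}, or parabolically homogeneous, and the blow-up is not unique.
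\end{theorem}

Thus the contact set is thick at every scale, and yet the free boundary is not a graph over a spatial hyperplane. In the plane, the contact set splits into infinitely many bounded pieces, which shrink to a point at the parabolic rate.

Roughness in time does not cause this behavior by itself. The next theorem shows that the anisotropy of $A$ has to oscillate, and that the restriction $n\ge2$ is necessary.

\begin{theorem}\label{thm2}
Let $n\ge1$, assume \eqref{ell}, and let $u$ be a solution of \eqref{obs} in $(-1,1)\times B_1$ with a free boundary point at the origin. Suppose that
\begin{equation}\label{dini}
\int_{-1}^0\frac{\abs{A(t)-a(t)A_0}}{\abs t}\,dt<\infty
\end{equation}
for a constant positive definite matrix $A_0$ and a measurable scalar function $a$; this always holds when $n=1$. If $\Lambda$ has density zero at the origin, then every blow-up is of type \textup{(I)}. Otherwise, every blow-up is of type \textup{(II)}.
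\end{theorem}

The proof of Theorem \ref{thm2} adapts Caffarelli's monotonicity formula \cite{C93,CK}, applied to directional derivatives of $u$ as in \cite{CPS}. It also shows where the difficulty in Theorem \ref{thm1} lies. Each time a convex solution touches the obstacle on a thick bounded set, it loses part of its curvature, and under \eqref{dini} the loss is never recovered. To recover it, we cut the solution at a low level and then let it diffuse in a single direction. The cubic term moves the minimum point sideways, and we tune the level so that this point lands on a tangent line of the region that was cut off. Across that line the function has a singularity of order $3/2$. Smoothing the singularity adds to the Hessian a rank one matrix of any prescribed size. A few such steps reproduce the initial profile at a smaller scale. The steps are degenerate, but a compactness argument replaces them by finitely many uniformly parabolic ones, which can then be iterated forever.

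\begin{remark}
For the heat operator, the classification of blow-ups was extended to Dini continuous right-hand sides by Lindgren and Monneau \cite{LM}, using a monotonicity formula of Weiss type \cite{We}. Variable coefficients in one space dimension were treated in \cite{BDM}. For the size of the singular set, see \cite{FRS,MR} and, for singular times under time dependent diffusion, \cite{Z}. The closest counterexamples that we know are elliptic. Blank \cite{Bl} showed that the Dini condition is sharp for the $C^1$ regularity of the free boundary. Blank and Teka \cite{BT} showed that blow-ups need not be unique for VMO coefficients, but also that the alternative still holds in measure in that class. To our knowledge, its validity for coefficients measurable in time had not been decided; we have not seen the question posed explicitly in print.

Two general devices in our proof are borrowed. Enlarging a family of evolutions by its limits is the saturation method of geometric control theory \cite{Ju}. Gluing infinitely many time intervals with changing anisotropy is familiar from Miller's counterexample to backward uniqueness \cite{Mi}.
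\end{remark}

Section \ref{sec2} fixes notation and records standard facts about \eqref{obs}. Section \ref{sec3} contains the mechanism that restores curvature. Theorem \ref{thm1} is proved in Section \ref{sec4} and Theorem \ref{thm2} in Section \ref{sec5}.

Finally, we point out two limitations. Our construction gives no explicit ellipticity constant, and we do not know whether $A$ can be taken close to the identity. Also, the solution is not monotone in time, so the example says nothing about the Stefan problem, in which $\partial_tu\ge0$.

\section{Notation and preliminaries}\label{sec2}
\subsection{Basic notation}
For $X=(t,x)$, we set
\[
C_r^-(X)=(t-r^2,t]\times B_r(x),\qquad C_r(X)=(t-r^2,t+r^2)\times B_r(x),
\]
and omit the center when it is the origin. We write $s_\pm=\max(\pm s,0)$ and denote the standard Gaussian measure by $\gamma$. The letter $N$ stands for positive constants that may change from line to line.

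\subsection{Function spaces}
For a function $v$ on $\bR^2$, let
\[
\norm v=\sup_{x\in\bR^2}\frac{\abs{v(x)}}{1+\abs x^4},
\]
and let $\cX$ be the set of nonnegative convex functions on $\bR^2$ with $\norm v<\infty$. For a symmetric matrix $B\ge0$, numbers $c\ge0$ and $r>0$, and $z\in\bR^2$, we define
\begin{gather*}
G_Bv(x)=\int v\bigl(x+(2B)^{1/2}y\bigr)\,\gamma(dy),\\
T_cv=(v-c)_+,\qquad Z_{z,r}v(x)=r^{-2}v(z+rx).
\end{gather*}
These maps preserve $\cX$ and are Lipschitz for $\norm\cdot$. We have $G_BG_{B'}=G_{B+B'}$, and $G_{tB}v$ solves $\partial_tu=\tr(BD^2u)$. For $v\in\cX$, Jensen's inequality gives $G_Bv\ge v$. Convexity also gives $\abs{Dv}\le N\norm v(1+\abs x^3)$, and hence
\begin{equation}\label{small}
\norm{G_{\delta I}v-v}\le N\sqrt\delta\,\norm v,\qquad 0\le\delta\le1.
\end{equation}

\subsection{Preliminary lemmas}
We use the maximum principle for strong solutions and the Krylov--Safonov Harnack inequality, for which see \cite[Chapter VII]{Li}. We also need two facts about coefficients depending only on $t$. First, a locally bounded distributional solution of $Pv=g$ with $g$ bounded lies in $W^{1,2}_{p,\rm loc}$ for all $p<\infty$. This follows from the $L^p$ estimates of \cite{Kr} after mollifying in $x$. Second, if $Pv=0$ in $C_r^-(X)$, then
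\begin{equation}\label{int}
\abs{D^jv(X)}\le N(n,\lambda,j)\,r^{-j}\sup_{C_r^-(X)}\abs v,\qquad j\ge1.
\end{equation}
This is obtained by applying the interior Lipschitz estimate (see, e.g., \cite[Lemma 3.7]{DEK}) to $v$ and to its spatial derivatives. The next two lemmas are standard, and we include the short proofs.

\begin{lemma}\label{lem-reg}
Under \eqref{ell}, every solution of \eqref{obs} has locally bounded derivatives $\partial_tu$ and $D^2u$. Consequently, if $u(0,0)=0$, then the families $u_r$ and $Du_r$ are precompact for locally uniform convergence as $r\to0$.
\end{lemma}
\begin{proof}
Suppose that $u(0,0)=0$ and that $C_{2R}$ lies in the domain, and set $M(R)=\sup_{C_R}u$. For $\eta\in(0,\frac12)$, the Harnack inequality gives $u\le N_\eta R^2$ on $\{-\eta^2R^2\}\times B_R$. The function
\[
\psi=\bigl(\abs x^2+(2n+4)\lambda^{-1}(t+\eta^2R^2)\bigr)^2
\]
satisfies $P\psi\ge0\ge Pu$ in $(-\eta^2R^2,\eta^2R^2)\times B_R$. Therefore $u\le N_\eta R^2+M(R)R^{-4}\psi$ there, and
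\[
M(\eta R)\le N_\eta R^2+N\eta^4M(R).
\]
We fix $\eta$ with $N\eta^2\le\frac12$ and iterate to get $M(r)\le Nr^2$. This bound holds locally uniformly at the zeros of $u$.

Let $X$ range over a compact set, with $u(X)>0$, and fix a small $r_0$. Let $r$ be the largest radius not exceeding $r_0$ such that $C_r^-(X)\subset\{u>0\}$. Either $r=r_0$ or the closure of this cylinder contains a zero of $u$. In both cases $u\le Nr^2$ in it. Applying \eqref{int} to the sum of $u$ and a primitive of $f$, we get $\abs{D^2u(X)}\le N$. On $\Lambda$ we have $D^2u=0$ a.e., and the equation then bounds $\partial_tu$.
\end{proof}

\begin{lemma}\label{lem-cauchy}
Let $B$ be positive definite, $c>0$, and $v\in\cX$. Problem \eqref{obs} with $A\equiv B/c$ and $f\equiv1$ has a unique solution that is continuous on $[0,c]\times\bR^2$, has polynomial growth, and equals $v$ at $t=0$. It satisfies $u(t,\cdot)\in\cX$ for all $t$. If we set $S_{B,c}v=u(c,\cdot)$, then for $v,w\in\cX$,
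\begin{gather}
\abs{S_{B,c}v-S_{B,c}w}\le G_B\abs{v-w},\label{contr}\\
T_cG_Bv\le S_{B,c}v\le G_BT_cv,\label{sand}\\
S_{B,c}Z_{z,r}=Z_{z,r}S_{r^2B,r^2c}.\label{scale}
\end{gather}
\end{lemma}
\begin{proof}
For $k\ge1$, we solve
\[
u_k(t)=e^{-kt}G_{tA}v+\int_0^te^{-k(t-s)}G_{(t-s)A}\bigl(ku_k(s)-1\bigr)_+\,ds
\]
by Picard iteration. All iterates take values in $\cX$, and so does $u_k$. Since $Pu_k=-\min(ku_k,1)$, we have $G_{tA}v-t\le u_k\le G_{tA}v$. By the $L^p$ estimates, a subsequence converges locally uniformly to a function $u\ge0$ in $W^{1,2}_{p,\rm loc}$ with $Pu=-1$ on $\{u>0\}$. As $Pu=0$ a.e. on $\{u=0\}$, this function is a solution.

Let $u$ be any solution in the stated class. Suppose that $\phi\ge0$ has polynomial growth, $P\phi\ge-1$, and $\phi(0,\cdot)\ge v$. Then $P(u-\phi)\le0$ on $\{u>\phi\}$, so $u\le\phi$. Taking for $\phi$ the sum of $G_{tA}\abs{v-w}$ and a solution with initial value $w$, we obtain uniqueness and \eqref{contr}. The choice $\phi=G_{tA}T_tv$ gives the upper bound in \eqref{sand}. The lower bound holds because $u\ge0$ and $u\ge G_{tA}v-t$. Finally, \eqref{scale} follows from uniqueness.
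\end{proof}

\section{Restoring curvature}\label{sec3}
In this section and the next we work in $\bR^2$.

\begin{definition}
A \emph{move} is a map of the form
\begin{equation}\label{move}
M=Z_{z,r}S_{B_m,c_m}\cdots S_{B_1,c_1},\qquad m\ge0,\quad 0<r\le1.
\end{equation}
We call $z$ its center, $r$ its ratio, and $c_1+\dots+c_m$ its duration. For $v,w\in\cX$, we write $v\rightsquigarrow w$ if $\norm{M_kv-w}\to0$ for some sequence of moves $M_k$.
\end{definition}

\begin{definition}
A function $v\in\cX$ is a \emph{well} if it is smooth, each of its derivatives has polynomial growth, and it attains its minimum at a point $x_v$ at which $D^2v$ is positive definite. A well is \emph{admissible} if $D^2v(x_v)<2I$ and $D^3v(x_v)\ne0$.
\end{definition}

For a positive definite matrix $H$ and $\nu\in\bR^2\setminus\{0\}$, we set
\[
p_{H,\nu}(x)=\tfrac12Hx\cdot x+(\nu\cdot x)_+^{3/2}.
\]
The goal of this section is the following.

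\begin{proposition}\label{prop-reach}
If $v$ is an admissible well, then $v\rightsquigarrow p_{2I,\nu}$ for every $\nu\ne0$.
\end{proposition}

\subsection{Preliminary lemmas}
\begin{lemma}\label{lem-sat}
The relation $\rightsquigarrow$ is transitive and invariant under invertible linear changes of variables. For $v\in\cX$, the set $\{w:v\rightsquigarrow w\}$ is closed for $\norm\cdot$. It contains $G_Bv$, $T_cv$, and $Z_{z,r}v$ whenever $B\ge0$, $c\ge0$, and $0<r\le1$.
\end{lemma}
\begin{proof}
By \eqref{scale}, a composition of moves is a move, and the ratios multiply. By \eqref{contr}, each move is Lipschitz for $\norm\cdot$. These two facts give transitivity. A linear change of variables takes moves to moves and $\norm\cdot$ to an equivalent norm. Closedness is immediate. Finally, \eqref{sand} and \eqref{small} show that $S_{B+\delta I,\delta}v\to G_Bv$ and, for $c>0$, that $S_{\delta I,c}v\to T_cv$ in norm as $\delta\to0$.
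\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{lem-edge}
Let $v$ be a well and $H=D^2v(x_v)$. Suppose that $e$ and $\nu$ are nonzero vectors such that $e\cdot\nu=0$ and
\begin{equation}\label{cubic}
D^3v(x_v)[e,e,H^{-1}\nu]>0.
\end{equation}
Then $v\rightsquigarrow p_{H,\nu}$.
\end{lemma}
\begin{proof}
The vectors $e$ and $H^{-1}\nu$ are orthogonal with respect to $H$, and we take positive multiples of them as coordinate vectors. By Lemma \ref{lem-sat}, we may also translate $v$ and subtract its minimum. Thus we may assume that
\[
v(x)=\abs x^2+O(\abs x^3)\quad\text{near }0,\qquad b:=D_{112}v(0)>0,
\]
and we have to reach $\abs y^2+\kappa(y_2)_+^{3/2}$ for a given $\kappa>0$.

For small $\tau>0$, let $G=G_{\tau e_1\otimes e_1}$ and $v_\tau=Gv$. Then $v_\tau=v+\tau D_{11}v+O(\tau^2)$ in $C^3_{\rm loc}$. By the implicit function theorem and convexity, $v_\tau$ attains its minimum at a point
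\[
z=-\tfrac\tau2DD_{11}v(0)+O(\tau^2).
\]
In particular, $\ell:=-z_2=\frac12b\tau+O(\tau^2)$ is positive and comparable to $\tau$, and $\abs z\le N\ell$.

The function $m(x_2)=\min_{x_1}v(x_1,x_2)$ is convex on $\bR$. Near $0$ it is smooth, with $m(x_2)=x_2^2+O(\abs{x_2}^3)$. We cut $v$ at the level $c=m(-\ell)$ and set
\[
W=GT_cv=v_\tau-c+\beta,
\]
where
\[
\beta(x)=\frac1{\sqrt{4\pi\tau}}\int_\bR e^{-(x_1-s)^2/(4\tau)}\bigl(c-v(s,x_2)\bigr)_+\,ds .
\]
The function $\beta$ is nonnegative and vanishes for $x_2\le-\ell$, since $m(x_2)\ge c$ there. Hence $\beta(z)=0$, and $W$ also attains its minimum at $z$. By Lemma \ref{lem-sat}, for $0<r\le1$ we can reach from $v$ the function
\begin{equation}\label{split}
Z_{z,r}T_{W(z)}W(y)=\frac{v_\tau(z+ry)-v_\tau(z)}{r^2}+\frac{\beta(z+ry)}{r^2}.
\end{equation}
We choose
\[
r=(K/\kappa)^2,\qquad\text{where}\quad K=\frac43\,\frac{(2\ell)^{3/2}}{\sqrt{4\pi\tau}}.
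\]
Then $r$ is comparable to $\ell^2$. It remains to let $\tau\to0$ in \eqref{split}.

The first term on the right differs from $\abs y^2$ by at most $N(\ell\abs y^2+r\abs y^3)$ when $\abs{ry}\le1$, by Taylor's formula. When $\abs{ry}\ge1$, the difference is at most $Nr^2\abs y^4$, since $\norm{v_\tau}\le N$. Thus this term tends to $\abs y^2$ in norm.

For the second term, we note that $\{v<c\}\subset B_{2\ell}$ by convexity, and that $D_{11}v=2+O(\ell)$ in $B_{2\ell}$. Comparing $v(\cdot,x_2)$ with parabolas centered at its minimum point, we get, uniformly in $x_2$,
\[
\int_\bR\bigl(c-v(s,x_2)\bigr)_+\,ds=\bigl(\tfrac43+O(\ell)\bigr)\bigl(c-m(x_2)\bigr)_+^{3/2}.
\]
For $y_2\ge0$, the convexity of $m$ gives
\[
c-m(-\ell+ry_2)\le\abs{m'(-\ell)}\,ry_2=\bigl(2+O(\ell)\bigr)\ell ry_2 .
\]
Since $Kr^{-1/2}=\kappa$, it follows that $0\le r^{-2}\beta(z+ry)\le2\kappa(y_2)_+^{3/2}$ for all $y\in\bR^2$. Now let $y$ stay in a bounded set. Then $c-m(-\ell+ry_2)=(2+O(\ell))\ell ry_2$, because $r=O(\ell^2)$. Moreover, $\abs{z_1+ry_1-s}\le N\ell$ on the support of the integrand defining $\beta$, so the exponential factor equals $1+O(\ell)$. Therefore
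\[
r^{-2}\beta(z+ry)=\bigl(\kappa+O(\ell)\bigr)(y_2)_+^{3/2}
\]
on bounded sets. Together with the global bound, this gives convergence in norm to $\kappa(y_2)_+^{3/2}$.
\end{proof}

\begin{lemma}\label{lem-sharp}
For every $H>0$, $\mu\ne0$, and $s>0$, there is $\eta>0$ such that $w=G_{\eta I}p_{H,\mu}$ is a well with
\[
D^2w(x_w)=H+s\,\mu\otimes\mu,\qquad D^3w(x_w)=\theta\,\mu\otimes\mu\otimes\mu
\]
for some $\theta>0$.
\end{lemma}
\begin{proof}
Let $g$ be the standard Gaussian density on $\bR$, and let
\[
\varphi(\rho)=\int_0^\infty y^{3/2}g(y-\rho)\,dy.
\]
With $\sigma=\sqrt{2\eta}\,\abs\mu$, we have
\[
w(x)=\tfrac12Hx\cdot x+\eta\tr H+\sigma^{3/2}\varphi(\mu\cdot x/\sigma),
\]
which is a well. For $\rho<0$, we compute
\begin{align*}
\varphi'(\rho)&=\tfrac32\int_0^\infty y^{1/2}g(y-\rho)\,dy>0,\\
\varphi''(\rho)&=\tfrac32\int_0^\infty y^{1/2}(y-\rho)g(y-\rho)\,dy\ge\abs\rho\,\varphi'(\rho),\\
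\varphi'''(\rho)&=\tfrac34\int_0^\infty y^{-1/2}(y-\rho)g(y-\rho)\,dy>0.
\end{align*}
Set $k=\mu\cdot H^{-1}\mu$. Given $\rho<0$, choose $\eta$ so that $\sigma^{1/2}=k\varphi'(\rho)/\abs\rho$. The point $x=-\sigma^{1/2}\varphi'(\rho)H^{-1}\mu$ then satisfies $\mu\cdot x=\sigma\rho$ and $Dw(x)=0$, so it is $x_w$. The two identities of the lemma hold with
\[
s=\sigma^{-1/2}\varphi''(\rho)=\frac{\abs\rho\,\varphi''(\rho)}{k\,\varphi'(\rho)},\qquad \theta=\sigma^{-3/2}\varphi'''(\rho)>0.
\]
This value of $s$ is continuous in $\rho$, tends to $0$ as $\rho\to0$, and is at least $\rho^2/k$. Hence it takes every positive value.
\end{proof}

\subsection{Proof of Proposition \ref{prop-reach}}
Let $\mathcal R$ be the set of pairs $(H,\nu)$, with $H>0$ and $\nu\ne0$, such that $v\rightsquigarrow p_{H,\nu}$. It is relatively closed, because $p_{H,\nu}$ depends continuously on $(H,\nu)$ in norm.

Let $H_0=D^2v(x_v)$. We first check that $(H_0,\mu)\in\mathcal R$ for some $\mu$. In coordinates in which $H_0=I$, write $e_\alpha=(\cos\alpha,\sin\alpha)$. The function $\alpha\mapsto D^3v(x_v)[e_\alpha,e_\alpha,e_\alpha]$ is not identically zero and changes sign when $\alpha$ is replaced by $\alpha+\pi$. Its derivative $3D^3v(x_v)[e_\alpha,e_\alpha,e_{\alpha+\pi/2}]$ is therefore positive for some $\alpha$, and Lemma \ref{lem-edge} applies.

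Now suppose that $(H,\mu)\in\mathcal R$. Let $s>0$ and $H_s=H+s\,\mu\otimes\mu$, and let $w$ be the well given by Lemma \ref{lem-sharp}, so that $v\rightsquigarrow w$. For $w$, the left-hand side of \eqref{cubic} equals $\theta(\mu\cdot e)^2(\nu\cdot H_s^{-1}\mu)$. The vector $H_s^{-1}\mu$ is a positive multiple of $H^{-1}\mu$. Hence Lemma \ref{lem-edge} gives $(H_s,\nu)\in\mathcal R$ whenever $\nu$ is not parallel to $\mu$ and $\nu\cdot H^{-1}\mu>0$. By closedness,
\begin{equation}\label{step}
(H+s\,\mu\otimes\mu,\nu)\in\mathcal R\quad\text{for all } s\ge0 \text{ and } \nu\ne0\text{ with }\nu\cdot H^{-1}\mu\ge0.
\end{equation}
Given any $\nu\ne0$, there is $\mu'\ne0$ with $\mu'\cdot H^{-1}\mu=0$ and $\nu\cdot H^{-1}\mu'\ge0$. Two applications of \eqref{step} with $s=0$ then show that $(H,\nu)\in\mathcal R$. Thus membership in $\mathcal R$ depends only on $H$, and by \eqref{step} it is preserved when a nonnegative rank one matrix is added to $H$. Since $2I-H_0$ is a sum of two such matrices, the proposition follows. \qed

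\section{The counterexample}\label{sec4}
\subsection{A profile that reproduces itself}
For $\kappa\ge0$, let
\[
v_\kappa(x)=\bigl(\abs x^2+\kappa(x_2)_+^{3/2}-1\bigr)_+ .
\]

\begin{lemma}\label{lem-adm}
For all small $\kappa>0$, the function $F_\kappa=G_Iv_\kappa$ is an admissible well.
\end{lemma}
\begin{proof}
We have $F_\kappa=\Gamma*v_\kappa$ with $\Gamma(y)=(4\pi)^{-1}e^{-\abs y^2/4}$. The function $F_0$ is radial, and $\Delta F_0>0$ because $\Delta v_0$ is a nonzero nonnegative measure. Since $v_0=\abs x^2-1+(1-\abs x^2)_+$,
\[
\Delta F_0(0)=4+\int_{B_1}(1-\abs y^2)\bigl(\tfrac14\abs y^2-1\bigr)\Gamma(y)\,dy<4.
\]
Hence $0<D^2F_0(0)<2I$. As $F_\kappa-F_0=O(\kappa)$ in $C^4_{\rm loc}$, the function $F_\kappa$ is a well for small $\kappa$, its minimum point $x_\kappa$ is $O(\kappa)$, and $D^2F_\kappa(x_\kappa)<2I$.

Let $L=\operatorname{Im}(D_1+iD_2)^3$. Since $F_0$ is a smooth function of $\abs x^2$, we have $LF_0(x)=O(\abs x^3)$. Therefore, by dominated convergence,
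\begin{align*}
LF_\kappa(x_\kappa)&=L(F_\kappa-F_0)(0)+O(\kappa^2)\\
&=\frac\kappa8\int_{\abs y>1}\operatorname{Im}(y_1+iy_2)^3\,(y_2)_+^{3/2}\,\Gamma(y)\,dy+o(\kappa).
\end{align*}
Let $I_q=\int_0^\pi\sin^q\alpha\,d\alpha$, so that $I_{9/2}=\frac79I_{5/2}$. In polar coordinates, the last integral is a positive multiple of
\[
\int_0^\pi\sin3\alpha\,\sin^{3/2}\alpha\,d\alpha=3I_{5/2}-4I_{9/2}=-\tfrac19I_{5/2}\ne0.
\]
Thus $D^3F_\kappa(x_\kappa)\ne0$ for small $\kappa>0$.
\end{proof}

We fix such a $\kappa\le1$ and write $v_*=v_\kappa$. Note that $v_*=0$ in $B_{1/2}$. For $\delta\in(0,1)$, we set
\[
\varepsilon=\delta/20,\qquad \cK=\{w\in\cX:\norm{w-v_*}\le\varepsilon\},\qquad S_0=S_{I/2,\delta}\,S_{\delta I,\delta}.
\]
The evolution $S_0$ has duration $2\delta$. It first creates a thick contact set and then removes it.

\begin{lemma}\label{lem-start}
There are $\delta\in(0,1)$ and $c_0>0$ such that the following hold for every $w\in\cK$.
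\begin{enumerate}[(i)]
\item The solution $u$ defining $S_{\delta I,\delta}w$ vanishes in $[\delta/2,\delta]\times B_{1/4}$.
\item $S_0w\ge c_0$ in $\bR^2$.
\item $G_{I/2}S_0w$ is an admissible well.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $A=I$ and $u(0,\cdot)\le2\varepsilon=\delta/10$ in $B_{1/2}$. By \eqref{small}, if $\delta$ is small, then
\[
u\le G_{tI}w\le N\sqrt\delta\le1/80\quad\text{in }[0,\delta]\times B_{1/2}.
\]
For $(s,y)\in[\delta/2,\delta]\times B_{1/4}$, consider $\phi=\frac15(\abs{x-y}^2+s-t)$ in $(0,s]\times B_{1/4}(y)$. It satisfies $\phi\ge0$ and $P\phi=-1$, and $u\le\phi$ on the parabolic boundary. Since $P(u-\phi)=0$ on $\{u>\phi\}$, the maximum principle gives $u(s,y)\le\phi(s,y)=0$.

Next, \eqref{sand} yields $0\le G_{(1/2+\delta)I}w-S_0w\le2\delta$, and hence
\begin{equation}\label{close}
\norm{S_0w-G_{I/2}v_*}\le N\sqrt\delta .
\end{equation}
The function $G_{I/2}v_*$ is positive and tends to infinity at infinity. For small $\delta$, the convex function $S_0w$ therefore attains its minimum in a fixed ball, and (ii) follows. By \eqref{close}, we also have $G_{I/2}S_0w\to G_Iv_*$ in $C^3_{\rm loc}$ as $\delta\to0$, uniformly in $w\in\cK$. Thus (iii) follows from Lemma \ref{lem-adm}.
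\end{proof}

From now on $\delta$ is fixed. The following proposition is where uniform parabolicity is recovered.

\begin{proposition}\label{prop-cycle}
There is a finite set $\mathcal M$ of moves, each of ratio at most $1/4$, such that for every $w\in\cK$ some $M\in\mathcal M$ satisfies $MS_0w\in\cK$.
\end{proposition}
\begin{proof}
Let $w\in\cK$ and $\nu=(\kappa/2)^{2/3}e_2$. By Lemma \ref{lem-sat}, Lemma \ref{lem-start}(iii), and Proposition \ref{prop-reach},
\[
S_0w\rightsquigarrow G_{I/2}S_0w\rightsquigarrow p_{2I,\nu}\rightsquigarrow T_{1/16}\,p_{2I,\nu}=Z_{0,4}v_* .
\]
Composing with $Z_{0,1/4}$, we find a move $M$ as in \eqref{move} with $r\le1/4$ and
\[
\norm{MS_0w-v_*}\le\varepsilon/2.
\]
Let $B=(\frac12+\delta)I+B_1+\dots+B_m$. For $w'\in\cK$, \eqref{contr} gives
\begin{equation}\label{err}
\abs{MS_0w'-MS_0w}(y)\le r^{-2}\bigl(G_B\abs{w'-w}\bigr)(z+ry).
\end{equation}
Since $\norm{w'-w}\le2\varepsilon$, the right-hand side is bounded by a polynomial in $y$, independent of $w'$, whose leading term is $2\varepsilon r^2\abs y^4\le\frac\varepsilon8\abs y^4$. So there is $R$, independent of $w'$, such that the right-hand side of \eqref{err} is at most $\frac\varepsilon2(1+\abs y^4)$ for $\abs y\ge R$. In $B_R$, it tends to zero uniformly as $w'\to w$ locally uniformly within $\cK$, by dominated convergence.

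Consequently $MS_0w'\in\cK$ for all $w'$ in a neighborhood of $w$ in $\cK$, for the topology of locally uniform convergence. In this topology $\cK$ is compact, being a closed and locally bounded set of convex functions. A finite subcover provides $\mathcal M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
It is enough to construct $u$ for $n=2$. For $n>2$, we take $u$ independent of the other variables and extend $A$ by an identity block.

Starting from $w_0=v_*$, choose $M_k\in\mathcal M$ so that $w_{k+1}=M_kS_0w_k\in\cK$. Let $z_k$, $r_k$, and $d_k$ be the center, ratio, and duration of the move $M_kS_0$. Since $\mathcal M$ is finite, there is $r_*>0$ such that
\[
\abs{z_k}\le N,\qquad r_*\le r_k\le\tfrac14,\qquad 2\delta\le d_k\le N.
\]
Running the factors $S_{B,c}$ of $M_kS_0$ one after another, we obtain a piecewise constant matrix $A_k$ on $[0,d_k)$ and a corresponding solution $U_k$ of \eqref{obs}, with $f\equiv1$, such that
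\[
U_k(0,\cdot)=w_k,\qquad U_k(d_k,z_k+r_ky)=r_k^2\,w_{k+1}(y).
\]
All the $A_k$ take values in one finite set of positive definite matrices. Set
\[
\rho_0=1,\quad\rho_{k+1}=r_k\rho_k,\quad t_k=-\sum_{j\ge k}\rho_j^2d_j,\quad \xi_k=-\sum_{j\ge k}\rho_jz_j .
\]
Then
\begin{equation}\label{sizes}
2\delta\rho_k^2\le\abs{t_k}\le N\rho_k^2,\qquad\abs{\xi_k}\le N\rho_k .
\end{equation}
For $0\le s<d_k$, we define
\[
A(t_k+\rho_k^2s)=A_k(s),\qquad u(t_k+\rho_k^2s,\xi_k+\rho_ky)=\rho_k^2\,U_k(s,y).
\]
Because $t_{k+1}=t_k+\rho_k^2d_k$ and $\xi_{k+1}=\xi_k+\rho_kz_k$, the function $u$ is continuous in $[t_0,0)\times\bR^2$. By \eqref{sand} and Jensen's inequality,
\begin{equation}\label{two}
u(s,\cdot)-(t-s)\le u(t,\cdot)\le G_{\int_s^tA}\,u(s,\cdot),\qquad t_0\le s<t<0.
\end{equation}
Thus $u+t$ is nondecreasing in $t$, and $\norm{u(t,\cdot)}$ is bounded. As $t\uparrow0$, the convex functions $u(t,\cdot)$ converge locally uniformly to a function $u(0,\cdot)\in\cX$, and \eqref{two} extends to $t=0$. Taking $s=t_k$ in the upper bound gives $u(0,0)\le N\rho_k^2$ for every $k$. Hence $u(0,0)=0$.

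We next bound $u$ from below. Each $w\in\cK$ satisfies $w(0)\le1$ and $w\ge3-17\varepsilon\ge2$ on $\partial B_2$. By convexity, $w(y)\ge\abs y/2$ for $\abs y\ge2$. It follows from \eqref{two} and \eqref{sizes} that, for some $N_1\ge1$,
\begin{equation}\label{low1}
u(t,x)\ge\tfrac12\rho_k\abs{x-\xi_k}-\abs{t_k}\ge\tfrac14\rho_k\abs x\quad\text{if } t_k\le t\le0 \text{ and }\abs x\ge N_1\rho_k .
\end{equation}
Given $x\ne0$, let $k$ be the smallest index with $N_1\rho_k\le\abs x$. Either $k=0$, or $\rho_k\ge r_*\abs x/N_1$. In the latter case $\abs{t_k}\ge2\delta r_*^2\abs x^2/N_1^2$. Therefore \eqref{low1} yields constants $c_1>0$ and $N_2\ge1$ such that
\begin{equation}\label{low2}
u(t,x)\ge c_1\min(\abs x^2,1)\quad\text{if } t_0\le t\le0 \text{ and }\abs x\ge N_2\sqrt{-t}.
\end{equation}

For $t>0$, we take $A=aI$ with $a=4/c_1$ and continue $u$ by Lemma \ref{lem-cauchy}. The kernel of $G_{atI}$ is bounded by $(4\pi at)^{-1}$, so it gives mass at most $\frac14$ to any disc of radius $\sqrt{at}$. By \eqref{sand} and \eqref{low2},
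\begin{equation}\label{after}
u(t,\cdot)\ge\tfrac34c_1at-t=2t\quad\text{for }0<t\le1/a .
\end{equation}
Let $T=\min(\abs{t_0},1/a)$. The function $u$ is continuous in $(-T,T)\times\bR^2$, and it solves \eqref{obs} away from a set of times whose only accumulation point is $0$. Hence it solves \eqref{obs} in the sense of distributions in the whole strip. It therefore belongs to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$, and Lemma \ref{lem-reg} applies. By \eqref{after}, the origin is a free boundary point.

We now verify (a)--(c). By \eqref{sizes}, there is $N_3$ such that $\abs{t_k}<N_3^2\rho_k^2$ and $\abs{\xi_k}+\rho_k\le N_3\rho_k$ for all $k$. Given $0<r<\sqrt T$, let $k$ be the smallest index with $N_3\rho_k\le r$. Then $k\ge1$, so $\rho_k\ge r_*r/N_3$. By Lemma \ref{lem-start}(i),
\[
[t_k+\tfrac12\delta\rho_k^2,\ t_k+\delta\rho_k^2]\times B_{\rho_k/4}(\xi_k)\subset\Lambda\cap C_r^-,
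\]
which proves (a). By Lemma \ref{lem-start}(ii), $u(t,\cdot)\ge c_0\rho_k^2$ at the time $t=t_k+2\delta\rho_k^2$. This time satisfies $-r^2<t\le t_{k+1}\le-2\delta r_*^2\rho_k^2$, which proves (c). Finally, we replace $u(t,x)$ by $u(t,N_2x)$ and $A$ by $N_2^{-2}A$. This preserves (a) and (c) with a smaller constant $c$, and (b) follows from \eqref{low2} and \eqref{after}.

Let $U$ be a blow-up at the origin, in any dimension $n\ge2$. Properties (a)--(c) are invariant under parabolic scaling. Thus $U$ vanishes on an open subset of $\{t<0\}$, it is positive on a whole time slice in $\{t<0\}$, and $U(0,x)\ge c\abs{x'}^2$ while $U(0,0)=0$. If $U$ were of type (I), the first property would force $q=0$, contrary to the third. If $U$ were of type (II), then $U(0,\cdot)$ would vanish on a half-space, again contrary to the third. A homogeneous function that has a zero at one negative time has a zero at every negative time, so $U$ is not homogeneous. Since a unique blow-up would be homogeneous, the blow-up is not unique. \qed

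\section{Coefficients with Dini anisotropy}\label{sec5}
\subsection{A known eigenvalue inequality}
For $\vartheta\in(0,1)$, let $\mu(\vartheta)$ be the first Dirichlet eigenvalue of $-\frac{d^2}{dy^2}+y\frac d{dy}$ on a half-line of Gaussian measure $\vartheta$. The function $\mu$ is continuous and strictly decreasing, and $\mu(0+)=\infty$. By Ehrhard's symmetrization \cite{Eh}, every Lipschitz function $h$ on $\bR^n$ with $\gamma(\{h\ne0\})=\vartheta$ satisfies
\[
\int\abs{Dh}^2\,d\gamma\ge\mu(\vartheta)\int h^2\,d\gamma .
\]
The inequality of Beckner, Kenig, and Pipher (see \cite{CK}) states that $\mu(\vartheta)+\mu(1-\vartheta)\ge2$.

By monotonicity and compactness, the infimum of $\mu(\vartheta_1)+\mu(\vartheta_2)$ over $\vartheta_1+\vartheta_2\le1-m$ exceeds $2$ when $m>0$. Hence there is a nondecreasing function $\omega:[0,1]\to[0,1]$, positive on $(0,1]$, such that
\begin{equation}\label{bkp}
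\frac{\int\abs{Dh_1}^2\,d\gamma}{\int h_1^2\,d\gamma}+\frac{\int\abs{Dh_2}^2\,d\gamma}{\int h_2^2\,d\gamma}\ge2+2\,\omega\bigl(\gamma(\{h_1=h_2=0\})\bigr)
\end{equation}
for all nonzero Lipschitz functions $h_1,h_2$ with $h_1h_2=0$.

\subsection{Proof of Theorem \ref{thm2}}
Let $U$ be the limit of $u_{r_j}$. After passing to a subsequence, $Du_{r_j}\to DU$ locally uniformly by Lemma \ref{lem-reg}, and $A(r_j^2\,\cdot)$ and $f(r_j^2\,\cdot)$ converge weakly-$*$ to some $A_\infty$ and $f_\infty$ satisfying \eqref{ell}. Let $P_\infty$ be the operator with coefficients $A_\infty$.

If $\Lambda$ has density zero, then $P_\infty U=-f_\infty(t)$ in $\{t<0\}$ in the sense of distributions. Since $U\le N(\abs x^2+\abs t)$, estimate \eqref{int} gives $D^3U=0$. The equation then shows that $DU$ is independent of $t$. As $DU(0,0)=0$, the function $U$ is of type (I).

Assume from now on that $\Lambda$ has positive upper density. After a linear change of variables and a rescaling, we may suppose that $A_0=I$. We may also take $a=\frac1n\tr A$, which preserves \eqref{dini}. For $0<s<\frac14$, set
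\[
B(s)=\int_{-s}^0A,\qquad b(s)=\int_{-s}^0a,\qquad E(s)=\abs{A(-s)-a(-s)I},
\]
and let $\theta(s)$ be the largest number such that $A(-s)\ge\theta(s)B(s)$. Then $b(s)$ is comparable to $s$, and
\begin{equation}\label{theta}
\theta\ge\frac{\lambda^2}s,\qquad \theta\ge\frac{b'-E}{b+\int_0^sE}.
\end{equation}
The second inequality, together with $\theta>0$, implies that
\begin{equation}\label{theta2}
\theta\ge\frac{b'}b-g,\qquad\text{where}\quad g(s)=N\Bigl(\frac{E(s)}s+\frac1{s^2}\int_0^sE\Bigr).
\end{equation}
By \eqref{dini} and Fubini's theorem, $g$ is integrable on $(0,\frac14)$.

Fix a unit vector $e$ and let $w=D_eu$. This function is continuous and locally Lipschitz in $x$, and $Pw=0$ in $\{w\ne0\}\subset\{u>0\}$. Composing $w$ with smooth convex functions that vanish near $0$ and passing to the limit, we find that
\[
Pw_\pm\le0,\qquad P(w_\pm^2)=-2ADw_\pm\cdot Dw_\pm
\]
in the sense of distributions. Let $\zeta\in C_c^\infty(B_{1/2})$ equal $1$ in $B_{1/4}$, and put $h_\pm=\zeta w_\pm$. Then $P(h_\pm^2)+2ADh_\pm\cdot Dh_\pm$ is bounded for $-\frac14<t<0$ and vanishes for $\abs x<\frac14$.

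Let $\Gamma_s$ be the centered Gaussian density with covariance $2B(s)$, and define
\[
J_\pm(s)=\int h_\pm^2(-s,x)\,\Gamma_s(x)\,dx,\qquad m(s)=\int_{\{x\in B_{1/4}\,:\,u(-s,x)=0\}}\Gamma_s(x)\,dx .
\]
Since $\partial_s\Gamma_s=\tr(A(-s)D^2\Gamma_s)$, the functions $J_\pm$ are locally Lipschitz, and
\[
J_\pm'\ge2\int(ADh_\pm\cdot Dh_\pm)\,\Gamma_s-Ns^2\ge\theta\int(2BDh_\pm\cdot Dh_\pm)\,\Gamma_s-Ns^2 .
\]
Here we used that the mass of $\Gamma_s$ outside $B_{1/4}$ is at most $Ns^2$. Both $h_+$ and $h_-$ vanish on $\Lambda$. The substitution $x=(2B)^{1/2}y$ and \eqref{bkp} therefore yield
\[
(J_+J_-)'\ge2\theta\bigl(1+\omega(m)\bigr)J_+J_--Ns^2,
\]
an inequality that also holds when $J_+J_-=0$. By \eqref{theta} and \eqref{theta2}, the nonnegative function
\[
\Phi(s)=\frac{J_+(s)J_-(s)}{b(s)^2}\exp\Bigl(2\int_0^sg\Bigr)
\]
satisfies
\begin{equation}\label{mono}
\Phi'(s)\ge\frac{2\lambda^2\omega(m(s))}s\,\Phi(s)-N .
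\end{equation}
In particular, $\Phi(0+)$ exists.

We claim that $\Phi(0+)=0$. Otherwise, \eqref{mono} shows that $\omega(m(s))/s$ is integrable near $0$. On the other hand, the density assumption provides $\eta>0$ and arbitrarily small $r$ for which
\[
\bigl\{s\in(\eta r^2,r^2):\ \abs{\{x\in B_r:u(-s,x)=0\}}\ge\eta r^n\bigr\}
\]
has measure at least $\eta r^2$. On this set $m\ge m_0$, where $m_0>0$ is independent of $r$. Hence
\[
\int_0^{r^2}\frac{\omega(m(s))}s\,ds\ge\eta\,\omega(m_0)
\]
for arbitrarily small $r$, which is a contradiction.

We have $\Gamma_s(x)\ge N^{-1}s^{-n/2}e^{-N\abs x^2/s}$. Taking $s=r_j^2\abs t$ and using the claim and Fatou's lemma, we see that for each $t<0$ one of the two functions $(D_eU)_\pm(t,\cdot)$ vanishes identically. The same one does so along a sequence $t\to-\infty$. It is a subsolution for $P_\infty$ with linear growth, so by the maximum principle it vanishes for all $t\le0$.

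Thus $D_eU$ has a constant sign for every $e$. Two nonzero vectors that are not positive multiples of each other are strictly separated by a hyperplane through the origin. Hence all values of $DU$ lie on a single ray, and $U$ is of type (II). \qed

\begin{thebibliography}{99}

\bibitem{BDM} A. Blanchet, J. Dolbeault, and R. Monneau, \emph{On the continuity of the time derivative of the solution to the parabolic obstacle problem with variable coefficients}, J. Math. Pures Appl. \textbf{85} (2006), 371--414.

\bibitem{Bl} I. Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. \textbf{50} (2001), 1077--1112.

\bibitem{BT} I. Blank and K. Teka, \emph{The Caffarelli alternative in measure for the nondivergence form elliptic obstacle problem with principal coefficients in VMO}, Comm. Partial Differential Equations \textbf{39} (2014), 321--353.

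\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 254--262.

\bibitem{C77} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. \textbf{139} (1977), 155--184.

\bibitem{C93} L. A. Caffarelli, \emph{A monotonicity formula for heat functions in disjoint domains}, in: Boundary value problems for partial differential equations and applications, Masson, Paris, 1993, 53--60.

\bibitem{CK} L. A. Caffarelli and C. E. Kenig, \emph{Gradient estimates for variable coefficient parabolic equations and singular perturbation problems}, Amer. J. Math. \textbf{120} (1998), 391--439.

\bibitem{CPS} L. A. Caffarelli, A. Petrosyan, and H. Shahgholian, \emph{Regularity of a free boundary in parabolic potential theory}, J. Amer. Math. Soc. \textbf{17} (2004), 827--869.

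\bibitem{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators}, J. Evol. Equ. \textbf{21} (2021), 4641--4702.

\bibitem{Eh} A. Ehrhard, \emph{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 317--332.

\bibitem{FRS} A. Figalli, X. Ros-Oton, and J. Serra, \emph{The singular set in the Stefan problem}, J. Amer. Math. Soc. \textbf{37} (2024), 305--389.

\bibitem{Ju} V. Jurdjevic, \emph{Geometric control theory}, Cambridge University Press, 1997.

\bibitem{Kr} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LM} E. Lindgren and R. Monneau, \emph{Pointwise regularity of the free boundary for the parabolic obstacle problem}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 299--347.

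\bibitem{MR} A. Mart\'inez and X. Ros-Oton, \emph{Dimension of the singular set in the parabolic obstacle problem}, arXiv:2603.06352.

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.

\bibitem{We} G. S. Weiss, \emph{Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems}, SIAM J. Math. Anal. \textbf{30} (1999), 623--644.

\bibitem{Z} \emph{Zero-dimensional singular times for parabolic obstacle problems with time-dependent diffusion}, preprint, arXiv:2612.18918.

\end{thebibliography}
\end{document}
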